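\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\quad}{\hfill$\Box$\par\medskip}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof of the Huang--Zhao\\[1mm] theorem on graph homomorphisms\\[2mm] of rectangular matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Call two matrices over a division ring adjacent when their difference has rank one. Under two dimension conditions, Huang and Zhao determined the non-degenerate adjacency preserving maps from $\D^{m\times n}$ to ${\D'}^{m'\times n'}$, where $|\D|\geq4$ and $m,n,m',n'\geq2$. We give a short proof of their theorem in its full generality, using only elementary linear algebra. It needs neither Grassmann spaces nor the fundamental theorem of affine or projective geometry.

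\vspace{2mm}
\noindent{\bf 2020 AMS Classification}: 15B33, 15A86, 51A10, 05C60
\end{abstract}

\section{Introduction}

The letters $\D$ and $\D'$ stand for division rings, $\D^*$ is the set of nonzero elements of $\D$, and $m,n,m',n'$ are integers not less than $2$. Rows of length $n$ form the left vector space $\D^n$, and columns of height $m$ form the right vector space ${}^m\D$. ``Independent'' always means linearly independent. We write ${}^tX$ for the transpose of a matrix $X$, and $X^\tau$ for the result of applying a map $\tau$ to its entries.

A matrix of rank one in $\D^{m\times n}$ is a product $uv$ of a nonzero column and a nonzero row. Its column space is $u\D$ and its row space is $\D v$. The matrices of rank two are the sums $uv+u'v'$ in which $u,u'$ are independent and $v,v'$ are independent. Matrices $A,B$ with $\rank(A-B)=1$ are {\em adjacent}, written $A\sim B$. A {\em graph homomorphism} $\varphi:\D^{m\times n}\to{\D'}^{m'\times n'}$ is a map that takes adjacent pairs to adjacent pairs.

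The bijections preserving adjacency in both directions are described by Hua's theorem \cite{Hua,Wan}. Without bijectivity, \v{S}emrl \cite{Semrl} and W.-l.~Huang and \v{S}emrl \cite{HS} treated maps on square matrices under a rank condition, and de Seguins Pazzis and \v{S}emrl \cite{PS} treated EAS division rings (defined in Section 2). L.-P.~Huang and Zhao \cite{HZ} allowed two different division rings and rectangular matrices, and obtained Theorem \ref{main} below. They apply it in \cite{HZ2}.

The proof in \cite{HZ} is the only one we know in this generality. It first describes the map on each coordinate row by the fundamental theorem of affine geometry for non-bijective maps \cite[Theorem 12.6.7]{FF}, which goes back to Zick (see \cite{Sancho} for a simplified treatment). It then reaches the other matrices by an induction on both the number of nonzero rows and the rank, supported by two pairs of lemmas on Grassmann spaces.

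Our proof starts by writing a matrix of rank one as $ut^{-1}v$ and its image as $f(u)k_{u,v}(t)^{-1}g(v)$. In these coordinates, preservation of collinearity is a linear equation for the weights $k_{u,v}$. Taking differences solves it, and gives the map on all matrices of rank one at once. A single lemma about matrices at distance two then extends the formula to the whole space.

Several ingredients come from earlier work. Lemma \ref{types} condenses an argument of \cite[Section 3]{HZ}. Locating the image of a matrix from those of its neighbours, with one exceptional possibility in rank two, is an idea of \cite{Semrl}; see also \cite[Section 4]{HZ}. A neighbour of rank two is used to exclude that possibility in \cite[Section 5]{HZ}. The rescaling and the auxiliary vector in Proposition \ref{rankone} are familiar from proofs of the fundamental theorem of projective geometry, such as \cite{Faure}, and the study of collineations through functional equations is classical (cf.\ \cite{AB}). No result from these sources is assumed.

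A set of pairwise adjacent matrices is an {\em adjacent set}, and one that is maximal under inclusion is a {\em maximal set}. For a matrix $A$, a column $u\neq0$ and a row $v\neq0$, put
\[
\B_A=\{X:\rank(X-A)\leq1\},
\]
\[
\M(u)=\{ux:x\in\D^n\},\qquad \N(v)=\{yv:y\in{}^m\D\}.
\]
The corresponding subsets of ${\D'}^{m'\times n'}$ are written $\M'(u)$ and $\N'(v)$. We recall the following standard facts with their proof.

\begin{lemma}\label{cliques}{\em (cf.\ \cite[Chapter 3]{Wan})}
\begin{itemize}
\item[{\em (a)}] Two adjacent matrices of rank one have the same column space or the same row space.
\item[{\em (b)}] The maximal sets through $A$ are the sets $A+\M(u)$ {\em (type one)} and $A+\N(v)$ {\em (type two)}. Those of either type cover $\B_A$. Two distinct ones of the same type meet only in $A$, whereas $\M(u)\cap\N(v)=u\D v$.
\end{itemize}
\end{lemma}
\begin{proof}
If (a) failed, the difference of the two matrices would have rank two. For (b), translate so that $A=0$, and let $\mathcal S$ be an adjacent set through $0$ that lies in no $\M(u)$. Two nonzero members of $\mathcal S$ have different column spaces, so they have a common row space $\D v$. Every other nonzero member differs in column space from one of these two. Hence $\mathcal S\subseteq\N(v)$. The sets $\M(u)$ and $\N(v)$ are adjacent sets, and none properly contains another because $m,n\geq2$. The remaining assertions follow from the definitions.
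\end{proof}

As in \cite{HZ}, a graph homomorphism $\varphi$ is {\em non-degenerate} if there is no $A\in\B_0$ for which $\varphi(\B_A)$ lies in the union of two maximal sets of different types through $\varphi(A)$.

Section 2 states the theorem and its corollary. Section 3 determines the map on matrices of rank one, Section 4 contains the extension lemma, and Section 5 combines the two.

\section{Statement of Main Result}

Let $\mathcal S\neq\{0\}$ be an adjacent set through $0$. If $\mathcal S$ lies in a maximal set of type one [resp.\ type two], then $\dim\mathcal S$ denotes the dimension of the space spanned by all rows [resp.\ columns] of its members. When both cases apply, both give $1$. This is the dimension used in \cite{HZ}. Let $\M_1$ [resp.\ $\N_1$] consist of the matrices in $\D^{m\times n}$ that vanish outside the first row [resp.\ column].

\begin{theorem}\label{main}{\em (Huang and Zhao \cite{HZ})}
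Let $|\D|\geq4$, and let $\varphi:\D^{m\times n}\to{\D'}^{m'\times n'}$ be a non-degenerate graph homomorphism satisfying
\[
\varphi(0)=0,\qquad \dim\varphi(\M_1)=n,\qquad \dim\varphi(\N_1)=m.
\]
Then one of the following holds for some $P\in GL_{m'}(\D')$ and $Q\in GL_{n'}(\D')$.
\begin{itemize}
\item[{\em (i)}] We have $m'\geq m$ and $n'\geq n$. There are a nonzero ring homomorphism $\tau:\D\to\D'$ and $L\in{\D'}^{n\times m}$ such that, for all $X\in\D^{m\times n}$, the matrix $I_m+X^\tau L$ is invertible and
\begin{equation}\label{form1}
\varphi(X)=P\begin{pmatrix}(I_m+X^\tau L)^{-1}X^\tau&0\\0&0\end{pmatrix}Q.
\end{equation}
\item[{\em (ii)}] We have $m'\geq n$ and $n'\geq m$. There are a nonzero ring anti-homomorphism $\sigma:\D\to\D'$ and $L\in{\D'}^{m\times n}$ such that, for all $X\in\D^{m\times n}$, the matrix $I_m+L\,{}^tX^\sigma$ is invertible and
\begin{equation}\label{form2}
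\varphi(X)=P\begin{pmatrix}{}^tX^\sigma(I_m+L\,{}^tX^\sigma)^{-1}&0\\0&0\end{pmatrix}Q.
\end{equation}
\end{itemize}
The zero blocks may be empty. When $\tau$ $[$resp.\ $\sigma]$ is onto, it is an isomorphism $[$resp.\ anti-isomorphism$]$ and $L=0$.
\end{theorem}

One calls $\D$ an {\em EAS division ring} when all its nonzero endomorphisms are onto. For such rings the dimension conditions are unnecessary.

\begin{corollary}\label{eas}{\em (\cite{HZ}; cf.\ \cite{PS,Semrl})}
Let $\D'=\D$ be an EAS division ring with $|\D|\geq4$. Every non-degenerate graph homomorphism $\varphi:\D^{m\times n}\to\D^{m'\times n'}$ with $\varphi(0)=0$ is as in {\em (i)} or {\em (ii)}, where $L=0$ and $\tau$ is an automorphism $[$resp.\ $\sigma$ is an anti-automorphism$]$.
\end{corollary}

\section{Maximal Sets and Weights}

In this section $\varphi:\D^{m\times n}\to{\D'}^{m'\times n'}$ is a non-degenerate graph homomorphism with $\varphi(0)=0$. It maps each maximal set injectively into some maximal set.

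\begin{lemma}\label{types}
Consider the pairs $(\mathcal C,\mathcal C')$ of maximal sets with $\mathcal C\cap\B_0\neq\emptyset$ and $\varphi(\mathcal C)\subseteq\mathcal C'$. Either the two types agree in every such pair, or they differ in every such pair.
\end{lemma}
\begin{proof}
Fix $A\in\B_0$. For $i=1,2$, let $\mathcal F_i$ be the family of all maximal sets that contain the image of some maximal set of type $i$ through $A$. Each family covers $\varphi(\B_A)$ and its members contain $\varphi(A)$. By non-degeneracy, each family has two distinct members of the same type.

A member of $\mathcal F_1$ and a member of $\mathcal F_2$ share at least two points, so they are equal or of different types. Thus, if $\mathcal F_1$ has two distinct members of type $j$, every member of $\mathcal F_2$ has the other type. The same argument, applied to two distinct members of $\mathcal F_2$, shows that every member of $\mathcal F_1$ has type $j$. This proves the alternative for the sets $\mathcal C$ through $A$. Some maximal set contains both $A$ and $0$, so the same case occurs at $A$ as at $0$.
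\end{proof}

We say accordingly that $\varphi$ {\em preserves} or {\em reverses types}. For the rest of this section, assume that $\varphi$ preserves types and that $|\D|\geq4$.

For each column $u\neq0$ and each row $v\neq0$, choose a column $f(u)\neq0$ and a row $g(v)\neq0$ with
\[
\varphi(\M(u))\subseteq\M'(f(u)),\qquad \varphi(\N(v))\subseteq\N'(g(v)).
\]
These span the column space and the row space of $\varphi(uv)$. In particular, $f$ and $g$ take proportional vectors to proportional vectors. By non-degeneracy at $0$, each of $f,g$ has two independent values. Define the {\em weights} $k_{u,v}:\D^*\to{\D'}^*$ by
\begin{equation}\label{weight}
\varphi(ut^{-1}v)=f(u)\,k_{u,v}(t)^{-1}g(v).
\end{equation}
Each weight is injective, since $\varphi$ is injective on $u\D v$. We are free to rescale every individual value of $f$ and $g$: replacing $f(u)$ by $f(u)a$ and $g(v)$ by $cg(v)$ replaces $k_{u,v}$ by $ck_{u,v}a$.

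We give the arguments for rows. Those for columns are obtained by exchanging the roles of $f$ and $g$ and reversing the order of all products.

\begin{lemma}\label{linear}
If $g(v)$ and $g(w)$ are independent, then $g(v+w)=\alpha g(v)+\beta g(w)$ for some $\alpha,\beta\in{\D'}^*$, and
\begin{equation}\label{key}
k_{u,v+w}(s+t)=\alpha k_{u,v}(s)+\beta k_{u,w}(t)
\end{equation}
whenever $u\neq0$ and $s,t,s+t\in\D^*$.
\end{lemma}
\begin{proof}
The rows $v,w$ are independent, so
\[
x=s^{-1}v,\qquad y=t^{-1}w,\qquad z=(s+t)^{-1}(v+w)
\]
are distinct. Since $(s+t)(z-y)=s(x-y)$, the matrices $ux,uy,uz$ lie in $uy+\N(x-y)$, which meets $\B_0$. Their images are therefore distinct points of a maximal set of type two. These images are $f(u)x',f(u)y',f(u)z'$, where
\[
x'=k_{u,v}(s)^{-1}g(v),\qquad y'=k_{u,w}(t)^{-1}g(w),\qquad z'=c^{-1}g(v+w)
\]
and $c=k_{u,v+w}(s+t)$. Hence $z'-y'=\mu(x'-y')$ with $\mu\neq0,1$. This gives $g(v+w)=\alpha g(v)+\beta g(w)$ with
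\[
\alpha=c\mu\,k_{u,v}(s)^{-1},\qquad \beta=c(1-\mu)\,k_{u,w}(t)^{-1}.
\]
As $g(v),g(w)$ are independent, $\alpha$ and $\beta$ do not depend on $u,s,t$. Equation (\ref{key}) now reads $c=c\mu+c(1-\mu)$.
\end{proof}

\begin{lemma}\label{affine}
Every weight has the form $k_{u,v}(t)=\tau_{u,v}(t)+b(u,v)$, where $\tau_{u,v}:\D\to\D'$ is additive and injective, and $b(u,v)\in\D'$.
\end{lemma}
\begin{proof}
Choose $w$ with $g(v),g(w)$ independent, and take three distinct rows $v_1=v$, $v_2$, $v_3$ in $v+\D w$. By Lemma \ref{linear}, we may rescale $g(v_2)$ and $g(v_3)$ so that all $g(v_i)$ lie in $g(v)+\D'g(w)$. This does not change $k_{u,v}$. Write $k_i=k_{u,v_i}$. For $i\neq j$, Lemma \ref{linear} applies to $v_i$ and $v_j-v_i$ with $\alpha=1$, and yields
\[
k_j(r)-k_i(s)=\beta_{ij}\,k_{u,v_j-v_i}(r-s)\qquad(r,s\in\D^*,\ r\neq s).
\]
Fix $d\in\D$, and put $\Delta_i(s)=k_i(s+d)-k_i(s)$ for $s\notin\{0,-d\}$. The right side above is unchanged when $d$ is added to both $r$ and $s$. So $\Delta_j(r)=\Delta_i(s)$ whenever $i\neq j$ and $r,s\notin\{0,-d\}$ are distinct. For such $r,s$ we get
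\[
\Delta_1(r)=\Delta_2(s)=\Delta_3(r)=\Delta_1(s).
\]
Thus $\Delta_1$ is a constant, which we call $\tau_{u,v}(d)$. In other words,
\begin{equation}\label{difference}
k_1(r)-k_1(s)=\tau_{u,v}(r-s)\qquad(r,s\in\D^*).
\end{equation}
Given $d,e\in\D$, use $|\D|\geq4$ to choose $s\notin\{0,-d,-d-e\}$. Applying (\ref{difference}) to the three elements $s$, $s+d$, $s+d+e$ shows that $\tau_{u,v}(d+e)=\tau_{u,v}(d)+\tau_{u,v}(e)$. By (\ref{difference}) again, $k_1-\tau_{u,v}$ is constant on $\D^*$. Finally, $\tau_{u,v}(d)\neq0$ for $d\neq0$ because $k_1$ is injective.
\end{proof}

\begin{proposition}\label{rankone}
There are a nonzero ring homomorphism $\tau:\D\to\D'$ and matrices $F\in{\D'}^{m'\times m}$, $G\in{\D'}^{n\times n'}$, $L\in{\D'}^{n\times m}$ such that, for all $u\neq0$ and $v\neq0$, we have $1+v^\tau Lu^\tau\neq0$ and
\begin{equation}\label{local}
\varphi(uv)=Fu^\tau(1+v^\tau Lu^\tau)^{-1}v^\tau G.
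\end{equation}
Moreover, $\dim\varphi(\M_1)=\rank G$ and $\dim\varphi(\N_1)=\rank F$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We make all the maps $\tau_{u,v}$ equal. Fix $u_0\neq0$ and $v_0\neq0$. Rescale each $g(v)$ so that $\tau_{u_0,v}(1)=1$, and then each $f(u)$ so that $\tau_{u,v_0}(1)=1$. The second operation leaves $f(u_0)$ unchanged, so both conditions hold.

Let $g(v),g(w)$ be independent, with $\alpha,\beta$ as in Lemma \ref{linear}. Given $d\in\D$, choose $s\notin\{0,-d\}$ and $t\notin\{0,-s,-s-d\}$. Subtracting (\ref{key}) at $(s,t)$ from (\ref{key}) at $(s+d,t)$ gives $\tau_{u,v+w}(d)=\alpha\tau_{u,v}(d)$. Exchanging $v$ and $w$ gives $\tau_{u,v+w}(d)=\beta\tau_{u,w}(d)$. The case $u=u_0$, $d=1$ shows that $\alpha=\beta=1$. Hence, for every $u$, we have $\tau_{u,v}=\tau_{u,v+w}=\tau_{u,w}$, and Lemma \ref{linear} reduces to
\begin{equation}\label{additive}
g(v+w)=g(v)+g(w),\qquad b(u,v+w)=b(u,v)+b(u,w).
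\end{equation}
If instead $g(v),g(w)$ are proportional, choose $x$ with $g(x)\notin\D'g(v)$; then $\tau_{u,v}=\tau_{u,x}=\tau_{u,w}$. So $\tau_{u,v}$ does not depend on $v$. By the argument for columns, it does not depend on $u$ either. Denote it by $\tau$, and note that $1^\tau=1$.

\smallskip
{\bf Step 2.} We prove homogeneity. For $\lambda\in\D^*$, write $g(\lambda v)=\mu g(v)$. Since $u(\lambda t)^{-1}(\lambda v)=ut^{-1}v$, equation (\ref{weight}) gives $k_{u,\lambda v}(\lambda t)=\mu k_{u,v}(t)$, that is,
\[
(\lambda t)^\tau+b(u,\lambda v)=\mu t^\tau+\mu b(u,v)\qquad(t\in\D^*).
\]
Every $d\in\D$ is a difference of two nonzero elements, so $(\lambda d)^\tau=\mu d^\tau$. Taking $d=1$ gives $\mu=\lambda^\tau$. Thus $\tau$ is a ring homomorphism, and
\[
g(\lambda v)=\lambda^\tau g(v),\qquad b(u,\lambda v)=\lambda^\tau b(u,v).
\]

{\bf Step 3.} We prove (\ref{additive}) for all $v,w$, where $g(0)=0$ and $b(u,0)=0$. Fix $u$ and put $h(v)=(g(v),b(u,v))$. Only the case of nonzero $v,w$ with $g(v),g(w)$ proportional remains. The values of $g$ include two independent rows and, by Step 1, their sum. So we can choose $x$ with $g(x)\notin\D'g(v)\cup\D'g(v+w)$. Then $g(w+x)=g(w)+g(x)$ is independent of $g(v)$, and Step 1 gives
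\[
h(v+w)+h(x)=h(v+w+x)=h(v)+h(w+x)=h(v)+h(w)+h(x),
\]
as required.

\smallskip
We have shown that $g$ and $b(u,\cdot)$ are left $\tau$-semilinear. Likewise $f$ and $b(\cdot,v)$, extended by zero at $0$, are right $\tau$-semilinear. Expanding in the standard bases, we get
\[
f(u)=Fu^\tau,\qquad g(v)=v^\tau G,\qquad b(u,v)=v^\tau Lu^\tau.
\]
Now (\ref{local}) is (\ref{weight}) with $t=1$. By (\ref{local}), the rows of the matrices in $\varphi(\M_1)$ span the row space of $G$, and the columns of those in $\varphi(\N_1)$ span the column space of $F$.
\end{proof}

\section{An Extension Lemma}

In this section $\D$ is a division subring of $\D'$, $m\leq m'$ and $n\leq n'$. By appending zeros, we regard $\D^{m\times n}$ as a subset of ${\D'}^{m'\times n'}$, and we treat rows and columns in the same way. Ranks and independence are unaffected, since a matrix of rank $r$ is equivalent to $\diag(I_r,0)$ over $\D$.

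\begin{lemma}\label{extension}
Let $\theta:\D^{m\times n}\to{\D'}^{m'\times n'}$ be a graph homomorphism, and let $K\in{\D'}^{n'\times m'}$. Suppose that
\begin{equation}\label{good}
\theta(X)(I+KX)=X
\end{equation}
for all $X\in\B_0$. Then $I+XK$ is invertible and $\theta(X)=(I+XK)^{-1}X$ for all $X\in\D^{m\times n}$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Call $X$ {\em good} if it satisfies (\ref{good}). For good $X$ and $Y=\theta(X)$ we have $Y=(I-YK)X$, and therefore
\[
(I-YK)(I+XK)=I,\qquad (I-KY)(I+KX)=I.
\]
Thus $I+XK$ and $I+KX$ are invertible, and $\theta(X)=(I+XK)^{-1}X$. If $A$ and $B$ are good, it follows that
\begin{equation}\label{resolvent}
(I+AK)\bigl(\theta(B)-\theta(A)\bigr)(I+KB)=(I+AK)B-A(I+KB)=B-A.
\end{equation}
We must show that every matrix is good. A matrix of rank $r\geq2$ differs by a matrix of rank two from some $A$ of rank $r-2$, and all members of $\B_A$ have rank less than $r$. By induction on $r$, it suffices to prove the following: {\em if all members of $\B_A$ are good and $\rank(X-A)=2$, then $X$ is good.}

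\smallskip
{\bf Step 2.} For such $A$ and $X$, put
\[
Y=\theta(X),\qquad R=Y(I+KX)-X,\qquad S=(I+AK)(Y-\theta(A)).
\]
We show that $R=0$ or $S=0$. Take any decomposition $X-A=uv+u'v'$ over $\D$, and consider the good matrices
\[
B_1=A+uv,\qquad B_2=A+u(v+v').
\]
The differences $B_2-B_1=uv'$, $X-B_1=u'v'$ and $X-B_2=(u'-u)v'$ all have rank one. Hence
\[
C=\theta(B_2)-\theta(B_1)\qquad\text{and}\qquad E=Y-\theta(B_1)
\]
are adjacent matrices of rank one. Lemma \ref{cliques}(a) leaves two cases.

{\em Case 1.} $C$ and $E$ have the same column space. By (\ref{resolvent}), the matrices $S_i=(I+AK)(\theta(B_i)-\theta(A))$, $i=1,2$, lie in $\M'(u)$. Then so does $(I+AK)C=S_2-S_1$, and hence so does $(I+AK)E=S-S_1$. Thus $S\in\M'(u)$.

{\em Case 2.} $C$ and $E$ have the same row space. By (\ref{resolvent}), $(I+B_2K)C(I+KB_1)=uv'$. So $C(I+KB_1)$ lies in $\N'(v')$, and hence so does $E(I+KB_1)$. Thus
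\[
R=E(I+KB_1)+(YK-I)u'v'\in\N'(v').
\]

The matrices $R$ and $S$ do not depend on the decomposition. Apply the above to the three decompositions
\[
X-A=u_1v_1+u_2v_2=u_2v_2+u_1v_1=(u_1+u_2)v_1+u_2(v_2-v_1).
\]
Their columns $u=u_1,\,u_2,\,u_1+u_2$ are pairwise independent, as are their rows $v'=v_2,\,v_1,\,v_2-v_1$. One of the two cases occurs at least twice, so $S=0$ or $R=0$.

\smallskip
{\bf Step 3.} By Step 2, every $Z$ with $\rank(Z-A)=2$ is good or satisfies $\theta(Z)=\theta(A)$. In the first case $\theta(Z)-\theta(A)$ has rank two, by (\ref{resolvent}). So in neither case is $\theta(Z)$ adjacent to $\theta(A)$. Take
\[
Z=X+u_1v_2=A+u_1(v_1+v_2)+u_2v_2.
\]
Since $\theta(Z)\sim\theta(X)$, we conclude that $\theta(X)\neq\theta(A)$. Hence $X$ is good.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{eas}}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{types} gives two cases.

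\smallskip
{\bf Case 1.} $\varphi$ preserves types. Take $\tau,F,G,L$ from Proposition \ref{rankone}. The dimension conditions say that $\rank F=m$ and $\rank G=n$. Hence $m'\geq m$, $n'\geq n$, and there are invertible $P,Q$ with
\[
F=P\begin{pmatrix}I_m\\0\end{pmatrix},\qquad G=(I_n,\ 0)\,Q.
\]
Identify $\D$ with its image under the injective homomorphism $\tau$, and append zeros as in Section 4. Put $\theta(X)=P^{-1}\varphi(X)Q^{-1}$ and $K=\diag(L,0)\in{\D'}^{n'\times m'}$. Then $\theta(0)=0$, and (\ref{local}) gives
\[
\theta(uv)(I+Kuv)=u(1+vKu)^{-1}v(I+Kuv)=uv.
\]
So Lemma \ref{extension} applies. Since $I+XK=\diag(I_m+X^\tau L,\,I_{m'-m})$, its conclusion is assertion (i).

Suppose that $\tau$ is onto, and thus an isomorphism. If some entry $l_{ji}$ of $L$ were nonzero, we could choose $X$ so that $X^\tau$ has $-l_{ji}^{-1}$ in position $(i,j)$ and zeros elsewhere. The $i$-th column of the invertible matrix $I_m+X^\tau L$ would then vanish. Therefore $L=0$.

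\smallskip
{\bf Case 2.} $\varphi$ reverses types. Let $\mathbb E$ be the opposite ring of $\D'$. Transposition, viewed as a map from matrices over $\D'$ to matrices over $\mathbb E$, is additive and reverses products. It preserves ranks and the dimensions of adjacent sets, and it exchanges the two types. Hence the map
\[
{}^t\varphi:\D^{m\times n}\to\mathbb E^{n'\times m'},\qquad X\mapsto{}^t(\varphi(X)),
\]
falls under Case 1. We obtain $n'\geq m$, $m'\geq n$, and a formula (\ref{form1}) for ${}^t\varphi$ with a homomorphism $\sigma:\D\to\mathbb E$ and matrices $P_1,Q_1,L_1$ over $\mathbb E$. As a map into $\D'$, $\sigma$ is an anti-homomorphism. Transposing back gives (ii), with $P={}^tQ_1$, $Q={}^tP_1$ and $L={}^tL_1$. If $\sigma$ is onto, then it is bijective and $L_1=0$, by Case 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eas}]
Every nonzero anti-endomorphism of $\D$ is onto, because its square is a nonzero endomorphism. Apply Proposition \ref{rankone} to whichever of $\varphi$ and ${}^t\varphi$ preserves types. In both cases $\tau$ is onto. By (\ref{local}), $Fu^\tau\neq0$ for all $u\neq0$ and $v^\tau G\neq0$ for all $v\neq0$. Hence $\rank F=m$ and $\rank G=n$, so the dimension conditions of Theorem \ref{main} hold. The map $\tau$ or $\sigma$ supplied by that theorem is onto, and the corollary follows.
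\end{proof}

\end{document}
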